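# The Treewidth of the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pathwidth of the $n$-dimensional hypercube $Q_n$ is known to be $\sum_{j=0}^{n-1}\binom{j}{\lfloor j/2\rfloor}$, and its treewidth is known to have the same order of magnitude. In this paper, we determine the treewidth exactly: for every $n\ge3$, it is one less than the pathwidth. We also show that treewidth and pathwidth coincide for the halved cube. Both results rest on an extension of Harper's vertex-isoperimetric theorem to separators that cut the cube into three parts.

## 1 Introduction

A tree decomposition of a graph covers the graph by vertex sets, called bags, that are arranged along a tree. The *treewidth* of the graph measures how large the bags must be, and the *pathwidth* does the same when the tree is required to be a path. These parameters govern the cost of dynamic programming on the graph. An upper bound on treewidth needs just one decomposition, whereas a lower bound must account for all trees, and exact values are known for few families of graphs.

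The hypercube $Q_n$ is a basic family for which the problem has remained open. Harper [7] solved its vertex-isoperimetric problem in 1966, and deduced that its bandwidth is
$$b_n=\sum_{j=0}^{n-1}\binom{j}{\lfloor j/2\rfloor}.$$
Chandran and Kavitha [2] showed that its pathwidth is also $b_n$, and that its treewidth is $\Theta(2^n/\sqrt n)$. Wang, Cao, Lv and Lu [13] recently extended this work to powers of the cube, again obtaining the pathwidth exactly and the treewidth up to a constant factor. These lower bounds on treewidth apply an isoperimetric inequality to one side of a roughly balanced separation. They lose a constant factor because that side may be well short of half the cube.

Some results on separators with more than two sides are available. Kleitman [11] found how many vertices must be deleted from $Q_n$ to separate every antipodal pair. Zhu, Ma, Guo, Wang and Chen [14] used Harper's theorem and induction on the dimension to bound the total size of the small components left by a separator, for separators with up to about $3n^2/2$ vertices. For two-dimensional tori, Gima, Morimoto, Okada and Otachi [6] recently obtained the exact treewidth from an isoperimetric study of largest components.

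In this paper, we prove that the treewidth of $Q_n$ is $b_n-1$ for all $n\ge3$. The starting point is an idea that Kashyap and Thangaraj [9] used to prove that treewidth equals trelliswidth for MDS and Reed-Muller codes. They select a node of the tree using only the sizes of its three branches, and show from an isoperimetric profile (the generalized Hamming weights) that this node costs as much as the worst position in an optimal linear layout. For codes, the cost of a node is given by a formula with one term for each branch. There is no such formula for a graph, since a vertex in a bag may be adjacent to all three branches. Our main task is therefore to prove an isoperimetric theorem for three parts at once.

Section 2 fixes notation, and Section 3 reduces the lower bound to the three-part theorem. Section 4 obtains the upper bound by way of the halved cube. Section 5 proves the three-part theorem and the main result. The finer analysis of Harper's isoperimetric function, and some binomial estimates, are placed in appendices.

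## 2 Preliminaries and Notation

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, and $[n]$ for $[1,n]$. We set $B(n,r)=\sum_{i=0}^r\binom ni$. For a vertex set $A$ in a graph, $N(A)$ is the set of vertices outside $A$ having a neighbour in $A$, and $N[A]=A\cup N(A)$.

The vertices of $Q_n$ are the subsets of $[n]$, two of them being adjacent if their symmetric difference has one element. The *halved cube* $\frac12Q_n$ has the subsets of even size as its vertices, two being adjacent if their symmetric difference has two elements.

### 2.1 Treewidth and pathwidth

A *tree decomposition* of a graph $G$ assigns a bag $W_v\subseteq V(G)$ to each node $v$ of a tree. Each edge of $G$ must lie in some bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. The *width* is $\max_v|W_v|-1$. The least width of a tree decomposition is $\operatorname{tw}(G)$, and the least width when the tree is a path is $\operatorname{pw}(G)$.

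We use three standard facts; see [3, Chapter 7]. Every clique lies in a bag. Treewidth is at least the minimum degree. Finally, the width $\operatorname{tw}(G)$ is attained by a *nice* decomposition. This is a rooted decomposition with empty bags at the root and leaves, in which every non-leaf node $v$ is of one of the following types:

- an *introduce* node, with one child $u$, where $W_v$ is $W_u$ plus one vertex;
- a *forget* node, with one child $u$, where $W_v$ is $W_u$ minus one vertex;
- a *join* node, with two children, both having bag $W_v$.

### 2.2 Vertex-isoperimetric numbers

For $0\le t\le2^n$, let $h_n(t)$ be the minimum of $|N(A)|$ over sets $A$ of $t$ vertices of $Q_n$. In the *simplicial order*, $x<y$ if $|x|<|y|$, or if $|x|=|y|$ and $\min(x\triangle y)\in x$. Let $I_t$ consist of the first $t$ vertices in this order.

The *parent* of a vertex $y\ne\emptyset$ is $y^-=y\setminus\{\max y\}$. It is the earliest neighbour of $y$, and $y\le z$ implies $y^-\le z^-$. Hence, for $t\ge1$,
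$$N[I_t]=\{\emptyset\}\cup\{y:\ y^-\in I_t\},\tag{1}$$
and this set is again an initial segment.

**Theorem 1** (Harper [7]). *For $0\le t\le2^n$, we have $h_n(t)=|N(I_t)|$. Thus $N[I_t]=I_{t+h_n(t)}$.*

Harper also gave the value
$$\max_t h_n(t)=b_n,\tag{2}$$
which is rederived in Appendix A. For $0\le s\le2^n$, define
$$F_n(s)=\{t\in[0,2^n-s]:\ h_n(t)\le s\}.$$
Equivalently, $t\in F_n(s)$ if there are disjoint sets of sizes $t$ and $2^n-s-t$ with no edge between them. This description shows that
$$t\in F_n(s)\iff 2^n-s-t\in F_n(s).\tag{3}$$
The function $h_n$ oscillates, so $F_n(s)$ can have many gaps. For example, $F_4(6)=\{0,1,2,5,8,9,10\}$.

## 3 The Proof Strategy

A *tripartition* of $Q_n$ consists of three disjoint, possibly empty, vertex sets $X,Y,Z$, called its *parts*, such that no edge joins two different parts. Its *order* is $s=2^n-|X|-|Y|-|Z|$. The size of any union of parts belongs to $F_n(s)$.

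We call the part $X$ *negligible* if
$$[0,|X|]\ \cup\ [|Y|,|X|+|Y|]\ \subseteq\ F_n(s).$$
By (3), replacing $Y$ by $Z$ gives the same condition. Informally, a tree decomposition can add all of $X$ to $Y$ in a single step. Negligibility says that the simplicial order can make the same gain one vertex at a time, at no greater cost. An empty part is always negligible, and by (2), all parts are negligible when $s\ge b_n$.

**Lemma 2.** *If $X$ is negligible and $[0,|Y|]\subseteq F_n(s)$, then $Y$ is negligible. In particular, if some part is negligible, then so is every part of least size.*

*Proof.* The hypotheses give $[0,|X|+|Y|]\subseteq F_n(s)$, which makes $Y$ negligible. The second hypothesis follows from the first when $|Y|\le|X|$. ∎

**Proposition 3.** *Let $n\ge1$. If every tripartition of $Q_n$ has a negligible part, then $\operatorname{tw}(Q_n)\ge b_n-1$.*

*Proof.* Let $t^*\ge1$ be the least $t$ with $h_n(t)=b_n$. It is the least element of $[0,2^n-b_n+1]$ outside $F_n(b_n-1)$, so (3) gives
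$$2t^*\le2^n-b_n+1.\tag{4}$$

Suppose that $Q_n$ has a nice tree decomposition whose bags have at most $b_n-1$ vertices. Let $A_v$ be the set of vertices that occur in a bag below $v$ but not in $W_v$. Then $N(A_v)\subseteq W_v$. The set $A_v$ is empty at the leaves and is the whole cube at the root. So there is a node $v$ with $|A_v|\ge t^*$ such that $|A_u|<t^*$ for every child $u$ of $v$.

This node is not an introduce node, since there $A_v=A_u$. If it were a forget node, we would have $|A_v|=t^*$, and hence $|W_v|\ge h_n(t^*)=b_n$. So $v$ is a join node, with children $u,u'$. The sets
$$X=A_u,\qquad Y=A_{u'},\qquad Z=V(Q_n)\setminus(A_v\cup W_v)$$
form a tripartition of order $s=|W_v|\le b_n-1$.

Let $n_1\le n_2\le n_3$ be the sizes of the parts. Since $|X|,|Y|<t^*$, we have $n_2<t^*$. Any two parts have total size at least $t^*$. Indeed, $|X|+|Y|=|A_v|\ge t^*$, while (4) gives $|Y|+|Z|=2^n-s-|X|>t^*$, and likewise $|X|+|Z|>t^*$. Thus $t^*\in[n_2,n_1+n_2]$.

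By Lemma 2, this interval lies in $F_n(s)$. Hence $h_n(t^*)\le s<b_n$, a contradiction. ∎

As in [9], the node is chosen using only the sizes of its branches. It is chosen at the first maximum of $h_n$, because balance alone is not enough: a middle layer is a balanced separator, and for $n\ge3$ it has fewer than $b_n$ vertices.

## 4 Halved Cubes

The pathwidth of $\frac12Q_n$ can be extracted from the formula in [13] for powers of the cube. We give a short direct proof of the bound that we need.

**Proposition 4.** *For $n\ge3$,*
$$\operatorname{tw}(Q_n)\le\operatorname{tw}(\tfrac12Q_n)\le\operatorname{pw}(\tfrac12Q_n)\le b_n-1.$$

*Proof.* Take an optimal tree decomposition of $\frac12Q_n$. For each vertex $y$ of $Q_n$ of odd size, the neighbours of $y$ form a clique of $\frac12Q_n$, and so lie in a bag. Attach to that bag a new leaf whose bag consists of $y$ and its $n$ neighbours. This gives a tree decomposition of $Q_n$. The width has not increased, because $\frac12Q_n$ is regular of degree $\binom n2\ge n$. This proves the first inequality, and the second is immediate.

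For the third, put $m=n-1$. Deleting the element $n$ identifies $\frac12Q_n$ with the graph on $V(Q_m)$ in which vertices at distance 1 or 2 are adjacent. List $V(Q_m)$ in simplicial order as $x_1,x_2,\ldots$, and let $g(t)=t+h_m(t)$. The function $g$ is non-decreasing, and every vertex within distance 2 of $x_t$ lies in $I_{g(g(t))}$. So the bags
$$\{x_t,x_{t+1},\ldots,x_{g(g(t))}\},\qquad 1\le t\le2^m,$$
form a path decomposition. It remains to show that $g(g(t))-t\le b_n-1$.

Let $A$ be the initial segment of $Q_n$ ending at $z=x_t\cup\{n\}$. As $z$ is the last vertex with parent $x_t$, we have $A=\{\emptyset\}\cup\{y:y^-\le x_t\}$. In terms of initial segments of $Q_m$, this gives
$$A=I_{g(t)}\cup\{x\cup\{n\}:x\in I_t\},\qquad N[A]=I_{g(g(t))}\cup\{x\cup\{n\}:x\in I_{g(t)}\}.$$
Hence $|N(A)|=g(g(t))-t$. The vertex $z$ is not a parent, so $N[A\setminus\{z\}]=N[A]$ by (1). Therefore $|N(A)|+1=h_n(|A|-1)\le b_n$. ∎

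## 5 Hypercubes

Our main result is the following.

**Theorem 5.** *For every $n\ge3$,*
$$\operatorname{tw}(Q_n)=\operatorname{tw}(\tfrac12Q_n)=\operatorname{pw}(\tfrac12Q_n)=b_n-1=\sum_{j=1}^{n-1}\binom{j}{\lfloor j/2\rfloor}.$$

Thus the treewidths of $Q_3,Q_4,Q_5,\ldots$ are $3,6,12,22,42,77,147,\ldots$. By Propositions 3 and 4, Theorem 5 follows from the next statement, whose proof occupies the remainder of the section.

**Theorem 6.** *Every tripartition of $Q_n$ has a negligible part. Equivalently, a tripartition with parts of sizes $n_1\le n_2\le n_3$ has order at least $h_n(t)$ for every $t\in[0,n_1]\cup[n_2,n_1+n_2]$.*

### 5.1 Sections of a tripartition

Put $m=n-1$, and fix a direction $i\in[n]$. The *sections* of a vertex set $A$ in this direction are
$$A_0=\{x\in A:i\notin x\},\qquad A_1=\{x\setminus\{i\}:x\in A,\ i\in x\},$$
regarded as vertex sets of $Q_m$. A tripartition of order $s$ has two sections, which are tripartitions of $Q_m$ of orders $s_0,s_1$ with $s_0+s_1=s$.

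Let $A$ be a union of parts. A vertex of $A_1\setminus A_0$ belongs to no part of section 0, and the same holds with the sections exchanged. Hence
$$-s_0\le|A_0|-|A_1|\le s_1.\tag{5}$$

The next lemma uses the replacement of sections by initial segments, familiar from the compression proof of Harper's theorem (see [1] for background).

**Lemma 7.** *If $s\ge1$ and a part is negligible in both sections, then it is negligible.*

*Proof.* Consider the strip $\Sigma$ of integer points $(t_0,t_1)$ with $-s_0\le t_0-t_1\le s_1$. Suppose that $(t_0,t_1)\in\Sigma$ and $t_j\in F_m(s_j)$ for $j=0,1$. Let $A$ have sections $I_{t_0},I_{t_1}$. Section $j$ of $N[A]$ is $N[I_{t_j}]\cup I_{t_{1-j}}$, which lies in $I_{t_j+s_j}$. Therefore $t_0+t_1\in F_n(s)$.

Any two points of $\Sigma$ that are ordered coordinatewise can be joined within $\Sigma$ by steps that each increase one coordinate by 1. Indeed, while both coordinates are short of their targets, one of the two steps stays in $\Sigma$, because $s_0+s_1\ge1$. Once a coordinate reaches its target, increasing the other moves $t_0-t_1$ towards its final value.

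Let $X$ be negligible in both sections. By (5), we can join $(0,0)$ to $(|X_0|,|X_1|)$ in this way, and also $(|Y_0|,|Y_1|)$ to $(|X_0|+|Y_0|,|X_1|+|Y_1|)$. Every point on these paths has $t_j\in F_m(s_j)$ for $j=0,1$. The sums $t_0+t_1$ run through $[0,|X|]$ and $[|Y|,|X|+|Y|]$, so $X$ is negligible. ∎

The difficulty is that the two sections might have different negligible parts. To rule this out, we use the sequences
$$c_k=\sum_{i=0}^{k-1}\frac1{i+1}\binom{2i}{i},\qquad d_k=1+\sum_{i=2}^k\binom{2i-2}{i-2},\qquad e_k=\frac{c_k+d_k}{2}\qquad(k\ge1),$$
with $c_0=0$. Their first values are as follows.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $c_k$ | 1 | 2 | 4 | 9 | 23 | 65 |
| $d_k$ | 1 | 2 | 6 | 21 | 77 | 287 |
| $e_k$ | 1 | 2 | 5 | 15 | 50 | 176 |

We also note that $b_1,\ldots,b_9$ are $1,2,4,7,13,23,43,78,148$.

**Lemma 8.** *Let $X,Y,Z$ be a tripartition of $Q_m$, $m\ge1$, of order $s$, in which $X$ is the only negligible part. Then $s\le b_m-1$, and there is an integer $k$ with $2\le k\le m/2$ such that*
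$$|X|\le d_k-2\qquad\text{and}\qquad|Y|,|Z|\ge B(m,k-1)-e_k+2.$$

**Lemma 9.** *Let $X,Y,Z$ be a tripartition of $Q_m$, $m\ge4$, in which $X$ is the only part that is not negligible. Then $|X|\ge d_{\lfloor m/2\rfloor}+b_m-2$.*

These two lemmas are proved in Appendix B. The next two are proved in Appendix C.

**Lemma 10.** *Let $k\ge2$ and $n\ge2k+1$. If $L\subseteq V(Q_n)$ and $|L|\ge B(n-1,k-1)-e_k+2$, then in some direction both sections of $L$ have more than $d_k-2$ vertices.*

**Lemma 11.** *Let $m\ge4$. Then*

*(a) $d_{\lfloor m/2\rfloor}+e_{\lceil m/2\rceil}+b_m\le2^{m-1}+4$;*

*(b) $6d_{\lfloor m/2\rfloor}+3b_m+b_{m+1}<2^{m+1}+16$, unless $m=6$.*

### 5.2 Treewidth of $Q_n$

*Proof of Theorem 6.* We use induction on $n$. Let the parts be $R,L,K$, with $|R|\le|L|\le|K|$, and let the order be $s$. If $n\le1$ or $s=0$, some part is empty. If $s\ge b_n$, every part is negligible. So assume that $m=n-1\ge1$ and $1\le s\le b_n-1$.

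Take sections in a direction that maximizes $\min\{|L_0|,|L_1|\}$. By induction, each section has a negligible part. In view of Lemma 7, it is enough to derive a contradiction from the assumption that no part is negligible in both sections.

We claim that each section has exactly one negligible part. Otherwise, after exchanging the sections if necessary, some part $X$ is the only negligible part in section 0 and the only non-negligible part in section 1. Lemma 8 and (5) then give $m\ge4$ and
$$|X_1|\le|X_0|+s_0\le d_{\lfloor m/2\rfloor}+b_m-3,$$
contrary to Lemma 9. This proves the claim.

The negligible parts of the two sections are different, so one of them is not $R$. We may thus assume that the only negligible part in section 0 is $L_0$ or $K_0$. Let $k$ be the integer that Lemma 8 supplies for this section. Then $2\le k\le m/2$ and $s_0\le b_m-1$.

*Case 1: the negligible part is $L_0$.*

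Lemma 8 gives $|L_0|\le d_k-2$ and
$$|L|\ge|R|\ge|R_0|\ge B(m,k-1)-e_k+2.$$
By Lemma 10, there is a direction in which both sections of $L$ are larger than $L_0$. This contradicts the choice of direction.

*Case 2: the negligible part is $K_0$.*

Here $|K_0|\le d_{\lfloor m/2\rfloor}-2$, and $|K|\le2|K_0|+s_0$ by (5). Since $K$ is a largest part,
$$2^{m+1}\le3|K|+s\le6d_{\lfloor m/2\rfloor}+3b_m+b_{m+1}-16.$$
By Lemma 11(b), this forces $m=6$.

We now have $s\le42$, so $|K|\ge\lceil86/3\rceil=29$. Also, $|K_0|\le4$ and $s_0\le22$. Consequently,
$$25\le|K_1|\le4+s_0\le26.$$
It follows that $s_0\ge21$, and so $h_6(|K_1|)\le s_1\le21$.

On the other hand, the segment $I_{25}$ of $Q_6$ consists of the sets of size at most 2, together with $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,2,5\}$. Its boundary has 17 sets of size 3 and six of size 4, so $h_6(25)=23$. Adding $\{1,2,6\}$ gives $h_6(26)=22$. Both values exceed 21, which is the required contradiction. ∎

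Theorem 5 now follows from Propositions 3 and 4.

## 6 Concluding Remarks

For $n\ge3$, an optimal tree decomposition of $Q_n$ improves on an optimal path decomposition by exactly one. The decomposition in Section 4 achieves this with a path to which leaves are attached, so more elaborate branching brings no further gain.

Proposition 3 uses nothing about the cube beyond the definition of its isoperimetric function. In any graph for which every tripartition has a negligible part, the treewidth is at least the maximum of that function minus one. It would be interesting to know whether this property holds for the higher powers of the cube, whose pathwidths were found in [13], or for grids of dimension at least three. Our proof of Theorem 6 depends on the detailed shape of $h_n$, and does not settle these cases.

## Appendix A: The Shape of $h_m$

We encode $h_m$ by a word in the letters $+$ and $-$, which stand for $+1$ and $-1$. The *walk* of a word is the function whose value at position $p\ge0$ is the sum of the first $p$ letters. For $i,j\ge1$, define words by
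$$P(0,j)=+,\qquad P(i,0)=-,\qquad P(i,j)=P(i-1,j)\,P(i,j-1).$$
These words occur in the study of the Pascal-adic transformation [8]. The related self-similarity of minimum shadow sizes was studied in [5].

By induction, $P(i,j)$ has $\binom{i+j-1}{i}$ plus signs and $\binom{i+j-1}{j}$ minus signs. Its length is therefore $\binom{i+j}{i}$, and its sum is
$$\sigma(i,j)=\frac{j-i}{i+j}\binom{i+j}{i}.$$
In particular, $\sigma(k,k)=0$ and $\sigma(k-1,k)=c_k-c_{k-1}$. Induction also shows that $P(j,i)$ is the *mirror image* of $P(i,j)$, obtained by reversing the word and changing all signs. Mirroring reverses the walk, up to an additive constant.

For $i\ge1$, $j\ge0$ and $m=i+j-1$, we have
$$P(i,j)=\prod_{x\subseteq[m],\ |x|=i-1}\big(+^{\,m-\max x}\ -\big),\tag{6}$$
where the factors are concatenated in simplicial order and $\max\emptyset=0$. This is clear for $i=1$ or $j=0$. In the other cases, the sets containing 1 come first and produce $P(i-1,j)$, and the remaining sets produce $P(i,j-1)$.

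Fix $m\ge1$, and let $H$ be the walk of
$$w_m=P(0,m+1)\,P(1,m)\cdots P(m+1,0).$$
This word has length $2^{m+1}$ and is its own mirror image, so $H(p)=H(2^{m+1}-p)$. Let $\nu(p)=(p-H(p))/2$ be the number of minus signs among its first $p$ letters. We call the factor $P(i,m+1-i)$ *block $i$*. It ends at position $J_i=B(m+1,i)$, where
$$H(J_i)=\binom mi,\qquad\nu(J_i)=B(m,i-1).\tag{7}$$

A vertex $x$ of $Q_m$ is the parent of exactly $m-\max x$ vertices. By (1) and (6), the $t$-th minus sign of $w_m$ is thus preceded by $t+h_m(t)$ plus signs. It occurs at position $2t+h_m(t)$, where $H$ takes the value $h_m(t)$. Hence $h_m(t)\le s$ if and only if $\nu(2t+s)\ge t$. For $t\in[0,2^m-s]$, this says that
$$t\in F_m(s)\iff H(2t+s)\le s.\tag{8}$$

**Lemma 12.** *The maximum of the walk of $P(i,j)$ is $\max\{0,\sigma(i,j)\}+c_{\min\{i,j\}}$.*

*Proof.* The statement holds when $i=0$ or $j=0$, and is preserved by mirroring. So let $1\le i\le j$, and use induction on $i+j$. The maximum over the first factor, $P(i-1,j)$, is $\sigma(i-1,j)+c_{i-1}$.

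If $i<j$, then $\sigma(i,j-1)\ge0$. The maximum over the second factor is then $\sigma(i,j)+c_i$, which is the larger of the two. If $i=j$, both maxima equal $\sigma(i-1,i)+c_{i-1}=c_i$. ∎

The next proof uses the Kruskal–Katona theorem [10, 12], in the following form. The *upper shadow* of a family of $r$-subsets of $[M]$ consists of the $(r+1)$-subsets that contain a member of the family. Among families of $a$ such sets, the first $a$ in simplicial order have the smallest upper shadow.

**Lemma 13.** *Let $i,j\ge k\ge1$. Then $P(i,j)$ has at least $d_k$ letters. Its first $d_k$ letters have sum at least $c_k$, and its last $d_k$ letters have sum at most $-c_k$.*

*Proof.* By mirroring, it suffices to treat the first letters. We begin with $P(k,k)$, for which the case $k=1$ is clear. For $k\ge2$, the word $P(k,k)$ starts with
$$P(k-1,k)=P(k-2,k)\,P(k-1,k-1).$$
The factor $P(k-2,k)$ has length $d_k-d_{k-1}$, and its sum is $\sigma(k-1,k)=c_k-c_{k-1}$. By induction, $P(k,k)$ has a prefix of length $d_k$ and sum $c_k$. The word $P(i,j)$ is at least as long as $P(k,k)$.

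For fixed $j\ge1$, all the words $P(i,j)$ are prefixes of one infinite word $P(\infty,j)$. Let $\partial_j(a)$ be the number of plus signs before its $a$-th minus sign. By (6), for all large $i$, this is the size of the upper shadow of the first $a$ subsets of size $i-1$ in $[i+j-1]$. Take complements and apply the Kruskal–Katona theorem. We find that $\partial_j(a)$ is the least number of $(j-1)$-sets contained in the members of a family of $a$ distinct $j$-sets. Placing two optimal families on disjoint ground sets gives
$$\partial_j(a+a')\le\partial_j(a)+\partial_j(a').$$

We next verify the known inequality $\partial_{j+1}(a)\ge\partial_j(a)$ (cf. [4, Chapter 8]), by induction on $a$. For $a=1$, it reads $j+1\ge j$. For $a\ge2$, take the least $i$ for which $P(i,j+1)$ has at least $a$ minus signs. Then $i\ge2$. The prefix $P(i-1,j+1)$ ends in a minus sign and has $a'$ minus signs for some $a'\in[1,a-1]$. It is followed by $P(i,j)$, so
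$$\partial_{j+1}(a)=\partial_{j+1}(a')+\partial_j(a-a')\ge\partial_j(a')+\partial_j(a-a')\ge\partial_j(a).$$

Thus, for $j\ge k$, the $a$-th minus sign occurs no earlier in $P(\infty,j)$ than in $P(\infty,k)$. The first $d_k$ letters of $P(\infty,j)$ therefore have sum at least $c_k$. ∎

A *valley* of a walk $f$ is a pair of positions $(p,q)$, with $q\ge p+2$, such that $f(r)<\min\{f(p),f(q)\}$ whenever $p<r<q$. We show that a wide valley of $H$ cannot occur early.

**Lemma 14.** *For every valley $(p,q)$ of $H$, there is an integer $k$ with $1\le k\le m/2$ such that*
$$q-p\le2d_k\qquad\text{and}\qquad\nu(p)\ge B(m,k-1)-e_k.$$

*Proof.* We start with an observation about an arbitrary word, with walk $f$. Suppose that it contains consecutive factors $P(k,j)$ and $P(k+1,j-1)$, with $0\le k<j$, meeting at position $J$. Let $(p,q)$ be a valley with $p<J<q$, where $p$ is no earlier than the starting position of the first factor. Then
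$$k\ge1\qquad\text{and}\qquad J-d_k\le p<q\le J+d_k.\tag{9}$$
Indeed, Lemma 12 gives $f(J)<f(p)\le f(J)+c_k$, so $k\ge1$. Lemma 13 gives $f(J\pm d_k)\ge f(J)+c_k\ge f(p)$. So neither of the positions $J\pm d_k$ lies strictly between $p$ and $q$.

Now let $(p,q)$ be a valley of $H$. We first find $k$ with $1\le k\le m/2$, $q-p\le2d_k$ and $p\ge J_k-d_k$.

*Case 1: $p<J_i<q$ for some $i\le m/2$.* Let $k$ be the least such $i$, and apply (9) to blocks $k$ and $k+1$.

*Case 2: $p<J_i<q$ for some $i>m/2$.* Since $2^{m+1}-J_i=J_{m-i}$, the mirror image of the valley falls under Case 1. So for some $k$ with $1\le k\le m/2$, both $p$ and $q$ lie within $d_k$ of $J_{m-k}$. This suffices, because $J_{m-k}\ge J_k$.

*Case 3: the valley lies within a single block, say block $i$.* In the recursive factorization of this block, take a shortest factor $P(i',j')$ containing the valley. Then $1\le i'\le i$ and $1\le j'\le m+1-i$, and the two factors of $P(i',j')$ meet strictly between $p$ and $q$. Apply (9) to $P(i',j')$ if $i'\le j'$, and to its mirror image otherwise. With $k=\min\{i',j'\}-1$, we obtain $k\ge1$ and $q-p\le2d_k$. Moreover, $k\le m/2$ and $p\ge J_{i-1}\ge J_k$.

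Finally, Lemmas 12 and 13 show that the last $d_k$ letters of block $k$ have sum exactly $-c_k$. They therefore include exactly $e_k$ minus signs. By (7), we get $\nu(p)\ge\nu(J_k-d_k)=B(m,k-1)-e_k$. ∎

**Lemma 15.** *The maximum of $h_m$ is $b_m$, and it is attained at $\mu_m=2^{m-1}-e_{\lceil m/2\rceil}+1$.*

*Proof.* Put $l=\lceil m/2\rceil$. Blocks $0,\ldots,l$ cover the first half of $w_m$. By Lemma 12 and (7), the maximum of $H$ on block $i\le l$ is $\binom mi+c_i$. Hence
$$\max H=\binom ml+c_l=b_m+1.$$
The last equality holds for $m=1$, and both of its sides increase by $\binom m{\lfloor m/2\rfloor}$ when $m$ is replaced by $m+1$. For $t\ge1$, $h_m(t)$ is a value of $H$ reached by a minus sign, so $h_m(t)\le b_m$.

The word $w_m$ contains a copy of $P(l,l)$ ending at position $E=2^m+\binom ml$, with $H(E)=\binom ml$. For odd $m$ this copy is block $l$, and for even $m$ it is a prefix of block $l+1$. By Lemma 13, $H$ attains its maximum at $E-d_l$. Thus $\nu(E-d_l)=2^{m-1}-e_l$. The next letter must be a minus sign. It is the $\mu_m$-th one, so $h_m(\mu_m)=b_m$. ∎

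## Appendix B: Proofs of Lemmas 8 and 9

In both lemmas some part is not negligible, so the order $s$ is at most $b_m-1$. We write $F$ for $F_m(s)$.

*Proof of Lemma 8.* We may assume that $|Y|\le|Z|$. By Lemma 2, neither $[0,|Y|]$ nor $[0,|Z|]$ is contained in $F$. Applying (3) to the second interval shows that $[|X|+|Y|,2^m-s]$ is not contained in $F$ either. However, $[|Y|,|X|+|Y|]\subseteq F$. So there are $u,v\in[0,2^m-s]\setminus F$ such that
$$[|Y|,|X|+|Y|]\subseteq[u+1,v-1]\subseteq F.$$

Put $p=2u+s$ and $q=2v+s$. Since $H(r)\equiv r\pmod2$, it follows from (8) that $H(p),H(q)\ge s+2$. It also follows that $H\le s$ at $p+2,p+4,\ldots,q-2$. Hence $H\le s+1$ strictly between $p$ and $q$, and $H(p)=s+2$. In particular, $(p,q)$ is a valley.

Let $k$ be given by Lemma 14. Then
$$|X|+2\le v-u\le d_k,$$
which also forces $k\ge2$. Moreover,
$$|Y|-2\ge u-1=\nu(p)\ge B(m,k-1)-e_k.$$
These are the required bounds. ∎

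*Proof of Lemma 9.* Since $Y$ and $Z$ are negligible, $F$ contains $[0,|Y|]$ and $[|Y|,|Y|+|Z|]$. By (3), it contains $[|X|,2^m-s]$. Lemma 15 shows that $\mu_m\notin F$ and that $\mu_m\le2^m-b_m<2^m-s$. Therefore
$$|X|\ge\mu_m+1=2^{m-1}-e_{\lceil m/2\rceil}+2\ge d_{\lfloor m/2\rfloor}+b_m-2,$$
where the last step is Lemma 11(a). ∎

## Appendix C: Proofs of Lemmas 10 and 11

For $k,m\ge1$, we have the growth bounds
$$c_{k+1}\le4c_k,\qquad d_{k+1}\le4d_k,\qquad e_{k+1}\le4e_k,\qquad b_{m+1}\le2b_m.\tag{10}$$
To see this, note that each of $c,d,b$ is the sequence of partial sums $S_k$ of a series whose first two terms are 1. The ratio of consecutive terms is at most $\gamma$, where $\gamma=4,4,2$, respectively. For $d$, the ratio is $2i(2i-1)/(i^2-1)\le4$ when $i\ge2$. Hence $S_{k+1}\le2+\gamma(S_k-1)\le\gamma S_k$. The bound for $e$ follows from those for $c$ and $d$.

*Proof of Lemma 10.* By reflecting coordinates, we may assume that $|L_1|\le|L_0|$ in every direction. The sizes of the smaller sections in the $n$ directions then add up to $\sum_{x\in L}|x|$. Put $r=k-1$. We have
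$$\sum_{x\in L}|x|\ \ge\ r|L|-\sum_{j=0}^r(r-j)\binom nj,$$
and
$$\sum_{j=0}^r(r-j)\binom nj=rB(n,r)-nB(n-1,r-1)=rB(n-1,r)-(n-r)B(n-1,r-1).$$
By the hypothesis on $|L|$, the average size of the smaller section is thus at least
$$\Big(1-\frac rn\Big)B(n-1,k-2)-\frac rn(e_k-2).$$
This expression increases with $n$, so it is at least its value at $n=2k+1$, namely
$$\theta_k=\frac{(k+2)B(2k,k-2)-(k-1)(e_k-2)}{2k+1}.$$
It remains to check that $\theta_k>d_k-2$.

For $k=2,3,4,5$, the values of $\theta_k$ are $\frac45,\frac{29}7,\frac{183}9,\frac{1040}{11}$. These exceed $0,4,19,75$, respectively.

For $k\ge6$, we use $\theta_k\ge\frac12\big(B(2k,k-2)-e_k\big)$. It is enough to show that
$$B(2k,k-2)\ge2d_k+e_k.$$
For $k=6$, this reads $794\ge750$. When $k$ increases by 1, the right-hand side grows by a factor of at most 4, by (10). The left-hand side grows by a factor of at least 4, because
$$B(2k+2,k-1)=4B(2k,k-2)+\binom{2k}{k-1}-\binom{2k}{k-2}.$$
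The inequality follows by induction. ∎

*Proof of Lemma 11.* The cases $4\le m\le8$ can be read from the following table.

| $m$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| left-hand side of (a) | 11 | 20 | 34 | 64 | 114 |
| $2^{m-1}$ | 8 | 16 | 32 | 64 | 128 |
| left-hand side of (b) | 46 | 74 | 148 | 243 | 508 |
| $2^{m+1}$ | 32 | 64 | 128 | 256 | 512 |

For $m=7$ and $m=8$, the two left-hand sides are at most $2^{m-1}$ and $2^{m+1}$, respectively. By (10), each grows by a factor of at most 4 when $m$ increases by 2. These stronger bounds therefore hold for all $m\ge7$. ∎
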